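\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\KA}{K_{\mathcal{A}}}
\newcommand{\nE}{\nu_{\mathrm{E}}}
\newcommand{\nQ}{\nu_{\mathrm{Q}}}
\newcommand{\TQ}{T_{\mathrm{Q}}}
\newcommand{\pE}{p_{\mathrm{E}}}
\newcommand{\pX}{p_{\mathrm{X}}}
\newcommand{\PhE}{\Phi_{\mathrm{E}}}
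\newcommand{\PhQ}{\Phi_{\mathrm{Q}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Err}{Err}

\begin{document}

\begin{center}
{\sc\Large On the optimal bias estimate\\[0.2cm]
for the quasi-stationary Hill relation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{abstract}
\noindent
Mean reaction times are commonly computed from the Hill relation, with a
quasi-stationary distribution in place of the reactive entrance distribution.
Baudel, Guyader and Leli\`evre bounded the resulting bias when $p^+T<1$, where
$T$ is a relaxation time and $p^+$ is the largest one-step escape probability.
We determine the best possible bounds, for all values of the parameters and all
test functions, and exhibit chains that attain them. We then dispense with
$p^+$. In particular, we give a necessary and sufficient condition for the bias
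to vanish, and we show that for the overdamped Langevin dynamics the bias is
governed by an averaged escape probability.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic task in molecular simulation is to compute the mean reaction time
$T_{AB}$ between two metastable sets $A$ and $B$ of a diffusion, such as the
overdamped Langevin dynamics
\begin{equation}\label{eq:OL}
dX_t=-\nabla V(X_t)\,dt+\sqrt{2\beta^{-1}}\,dW_t .
\end{equation}
Transitions are too rare to be observed directly. One therefore surrounds $A$ by
a surface $\Sigma$ and records the successive points $Y_n$ at which the process
hits $\bar A\cup\bar B$ after a visit to $\Sigma$. This is a Markov chain on
$\cA\cup\cB$, with $\cA=\partial A$ and $\cB=\partial B$. If $\tau$ is its
hitting time of $\cB$ and $\nE$ is the law of its entrance points in $\cA$ at
equilibrium, then $T_{AB}$ is equal to
\[
\PhE(f):=\E_{\nE}\Big[\sum_{n=0}^{\tau-1}f(Y_n)\Big],
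\]
where $f(x)$ is the mean duration of a step from $x$. The law $\nE$ is hard to
sample. Methods such as Forward Flux Sampling \cite{AVT} and Adaptive Multilevel
Splitting \cite{CG} are run instead from a quasi-stationary distribution (QSD)
$\nQ$ in $\cA$, for which the Hill relation reads
\[
\PhQ(f):=\E_{\nQ}\Big[\sum_{n=0}^{\tau-1}f(Y_n)\Big]=\frac{\nQ f}{p},
\qquad p=\P_{\nQ}(Y_1\in\cB).
\]

This formulation is due to Baudel, Guyader and Leli\`evre \cite{BGL}. Let
$p^+=\sup_{x\in\cA}\P_x(Y_1\in\cB)$, let $\pi$ be the stationary law conditioned
to $\cA$, and let $T$ be the relaxation time from $\nE$ to $\nQ$, whose
definition is recalled in \eqref{eq:T}. Their main result
\cite[Theorem~5.6]{BGL} states that, if $p^+T<1$,
\begin{equation}\label{eq:BGL}
\Err(f):=\left|\frac{\PhE(f)-\PhQ(f)}{\PhE(f)}\right|
\le\frac{p^+T}{1-p^+T}\left(1+\frac{\|f\|_\infty}{|\pi f|}\right).
\end{equation}
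Their examples match this bound up to a factor $4$ when $p^+T\to0$, and show
that $p^+$ can be replaced neither by $p$ nor by $\P_\pi(Y_1\in\cB)$. The
presence of $p^+$ is a real restriction: a single state from which escape is
easy makes $p^+$ of order one, however seldom that state is visited.

The present article has three aims. We describe them in terms of the ratio
$\kappa=\E_{\nE}[\tau]/\E_{\nQ}[\tau]$.
\begin{itemize}
\item First, we find the optimal form of \eqref{eq:BGL}.
Theorem~\ref{th:main} gives the smallest and the largest possible value of
$\PhE(f)$, given $p$, $p^+$, $T$, $\nQ f$ and the oscillation of $f$. There is
no smallness assumption, and both values are attained for every choice of these
five numbers. It follows for instance that
$\Err(\one)\le p^+T/(2-p^+T)$ when $p^+T<2$, that equality can hold, and that no
bound in terms of $p^+$ and $T$ exists when $p^+T\ge2$.

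\item Second, we remove $p^+$. One always has
$\kappa\le1+\sqrt{pT}+pT/2$ (Theorem~\ref{th:free}), and the bias vanishes,
uniformly over $1\le f\le 2$, \emph{if and only if}
\[
pT\to0\qquad\text{and}\qquad\P_{\nE}\big(\tau\le\sqrt{T/p}\big)\to0
\]
(Theorem~\ref{th:iff}). With the uniform relaxation time $\TQ$, the term
$\sqrt{pT}$ improves to $\frac12p\TQ\ln(1/(p\TQ))$ at leading order
(Theorem~\ref{th:unif}). Both rates are optimal, with their leading constants.

\item Third, for the dynamics \eqref{eq:OL}, we prove that \eqref{eq:BGL} holds
with $p^+T$ replaced by $\pE\TQ$, where $\pE=\P_{\nE}(Y_1\in\cB)$. More
precisely, $\pE-p\le1-\kappa\le(\pE-p)\TQ$ as soon as $p\TQ<1$
(Theorem~\ref{th:rev}).
\end{itemize}

We are not aware of an earlier improvement of \eqref{eq:BGL}. Leli\`evre, Ramil
and Reygner \cite{LRR} extended the Hill relation to non-compact spaces, and for
the kinetic Langevin dynamics they avoid the QSD by computing $\pi$ explicitly.
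Barbour and Pollett \cite{BP} compare a QSD with the equilibrium of a return
process by means of the hitting time of a reference state. The idea that early
exits change the prefactor of an otherwise exponential law is well established:
see the recrossing correction of Chandler \cite{Ch} and, for non-reversible
chains, \cite{FMNSS,MS}. The exponential approximations of \cite{FMNSS,MS} use a
relaxation time that is uniform in the starting point, whereas
Theorem~\ref{th:iff} involves only $T$. For reversible chains, comparing
stationary and quasi-stationary exit times through the spectral theorem is
classical \cite{Ke,AB,BG}. The chain built from \eqref{eq:OL} is in general not
reversible \cite[Remark~2.1]{BGL}, and our contribution there is to show that the
spectral method applies nonetheless.

Section~\ref{sec:setting} fixes the framework. Sections~\ref{sec:opt},
\ref{sec:free} and~\ref{sec:rev} address the three points in turn. The extremal
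chains are built in Appendix~\ref{app:sharp}, and the inequalities are proved in
Appendix~\ref{app:proofs}.

\section{The Markov chain setting}\label{sec:setting}

\subsection{Notation and standing assumption}

Let $(Y_n)$ be a Markov chain with kernel $K$ on the disjoint union of two
measurable spaces $\cA$ and $\cB$. We write $\KA$ for the restriction of $K$ to
$\cA$ and $\one$ for the constant function on $\cA$, and we set
\[
\tau=\inf\{n\ge0:Y_n\in\cB\},\qquad k=\one-\KA\one,\qquad G=\sum_{n\ge0}\KA^n .
\]
Thus $k(x)=\P_x(Y_1\in\cB)$, $p^+=\sup k$ and
$Gf(x)=\E_x[\sum_{n<\tau}f(Y_n)]$. A test function is a bounded measurable
$f:\cA\to\R$, and $\osc f=\sup f-\inf f$. As in \cite{BGL}, the norm of a signed
measure is $\|\xi\|=\sup_{\|f\|_\infty\le1}\xi f$.

\begin{assumption}\label{ass:A}
The chain is positive Harris recurrent, and its stationary law $\pi_0$ charges
both $\cA$ and $\cB$. A QSD is given, that is, a probability measure $\nQ$ on
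$\cA$ with $\nQ\KA=(1-p)\nQ$, where $p\in(0,1)$.
\end{assumption}

This assumption is in force throughout. It holds in the setting of \cite{BGL}.
We need neither compactness, nor the Feller property, nor uniqueness of the QSD.

\paragraph{The two Hill relations.}
The reactive entrance distribution $\nE$ is the normalisation of the measure
$\eta=\int_{\cB}\pi_0(dx)K(x,\cdot\cap\cA)$. By stationarity, the restriction
$\pi_0^{\cA}$ of $\pi_0$ to $\cA$ satisfies $\pi_0^{\cA}=\eta+\pi_0^{\cA}\KA$.
Iterating, and using that $\tau<\infty$ almost surely, we get
$\pi_0^{\cA}=\eta G$. Hence
\[
m:=\E_{\nE}[\tau]<\infty\qquad\text{and}\qquad \nE G=m\pi,
\quad\text{where }\pi=\pi_0(\cdot\,|\,\cA).
\]
Set $q=\pi k$. Since $Gk=\one$ and $\nQ G=\nQ/p$, we have $q=1/m$ and
$p=\nQ k$, and we recover the Hill relations of \cite{BGL,LRR}:
\begin{equation}\label{eq:Hill}
\PhE(f)=\frac{\pi f}{q},\qquad\PhQ(f)=\frac{\nQ f}{p},\qquad
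\kappa=mp=\frac pq .
\end{equation}
Whenever $\Err(f)$ appears, it is understood that $\pi f\ne0$.

\subsection{Relaxation times}

The relaxation times of \cite[Section~5.2]{BGL} are defined through the kernel
$Hf=G(f-\nQ f)$. They are
\begin{equation}\label{eq:T}
T=\|\xi\|,\quad\text{where }\xi=\nE H=\nE G-m\nQ,
\qquad\text{and}\qquad \TQ=\sup_{x\in\cA}\|H(x,\cdot)\| .
\end{equation}
The first is denoted $T^{\mathrm E}_{\mathrm Q}$ in \cite{BGL}. We put
$\TQ=\infty$ if $\E_x[\tau]=\infty$ for some $x$. One has $T\le\TQ$, and $\TQ$ is
finite in the compact setting of \cite{BGL}.

The proof of \eqref{eq:BGL} tests $\xi$ against $f$ and $k$. We shall also test
it against the functions $\KA^jk(x)=\P_x(\tau=j+1)$. In this way $T$ controls
the whole survival function $S(j)=\P_{\nE}(\tau>j)$.

\begin{lemma}\label{lem:basic}
For every test function $g$ and every $j\ge0$,
\begin{equation}\label{eq:basic}
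|\xi g|\le\frac T2\osc g\qquad\text{and}\qquad
\xi\KA^jk=S(j)-\kappa(1-p)^j .
\end{equation}
Moreover,
\begin{equation}\label{eq:err}
\Err(f)\le\frac1\kappa\left(|1-\kappa|+\frac{qT}{2}\,\frac{\osc f}{|\pi f|}\right).
\end{equation}
\end{lemma}

\section{The optimal bound on the biasing error}\label{sec:opt}

For $0<p\le p^+\le1$ with $p<1$, and $T\ge0$, define
\begin{equation}\label{eq:mpm}
m_-=\max\left\{\frac{1-p^+T/2}{p},\ \frac1{p^+},\ \frac T2\right\},\qquad
m_+=\min_{n\in\{0,1,2,\dots\}}\ \frac{n+1/p^++T/2}{1-(1-p/p^+)(1-p)^n}.
\end{equation}
The minimum exists because the quotient is at least $n$. Here is our main
result. Its sign condition is harmless, since $f$ may be replaced by $-f$.

\begin{theorem}\label{th:main}
One has $m_-\le\E_{\nE}[\tau]\le m_+$. More generally, for every test function
with $\nQ f\ge0$,
\begin{equation}\label{eq:main}
m_-\,\nQ f-\frac T2\osc f\ \le\ \E_{\nE}\Big[\sum_{n=0}^{\tau-1}f(Y_n)\Big]
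\ \le\ m_+\,\nQ f+\frac T2\osc f .
\end{equation}
Conversely, prescribe any values of $p,p^+,T$ as above and any nonnegative
values of $\nQ f$ and $\osc f$. For each of the two inequalities in
\eqref{eq:main}, there are a finite chain, a QSD and a function $f$ with these
values for which equality holds.
\end{theorem}

Keeping only the first term in $m_-$ and the term $n=0$ in $m_+$ gives
\begin{equation}\label{eq:lin}
|\kappa-1|\le\frac{p^+T}{2},\qquad
\left|\frac{\PhE(f)-\PhQ(f)}{\PhQ(f)}\right|
\le\frac{p^+T}{2}+\frac{pT}{2}\,\frac{\osc f}{|\nQ f|}\quad(\nQ f\neq0).
\end{equation}
Note that the part of the error that depends on $f$ involves $p$ and not $p^+$.
With the normalisation of \eqref{eq:BGL}, the result takes the following form.

\begin{corollary}\label{cor:main}
If $p^+T<2$, then
\begin{equation}\label{eq:cor}
\Err(f)\le\frac{p^+T}{2-p^+T}\left(1+\frac{q}{p^+}\,\frac{\osc f}{|\pi f|}\right).
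\end{equation}
Equality can hold for any $0<q\le p^+\le1$, any $0<T<2/p^+$ and any value of
$\osc f/|\pi f|$. If $p^+T\ge2$, then $\Err(\one)$ is unbounded over the chains
with the given $p^+$ and $T$.
\end{corollary}

Since $q\le p^+$ and $\osc f\le2\|f\|_\infty$, the bound \eqref{eq:cor} is
strictly smaller than \eqref{eq:BGL} whenever $0<p^+T<1$.

\begin{remark}[The toy model of \cite{BGL}]
In \cite[Appendix~A.1]{BGL}, the chain enters $\cA=\{1,2\}$ at $2$, moves from
$2$ to $1$ with probability $b$, moves from $1$ to $\cB$ with probability $a$,
and otherwise stays put. For $\nQ=\delta_1$ one has $p=p^+=a$ and $T=2/b$. Then
$m_+=1/a+1/b$, which is the exact mean reaction time.
\end{remark}

\section{On the biasing error when $p^+T$ is not small}\label{sec:free}

\subsection{Bounds in terms of averaged escape probabilities}

The two sides of Theorem~\ref{th:main} behave differently. The upper bound
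remains accurate when $p^+=1$, provided that $pT$ is small. The lower bound does
not, but there $p^+$ can be replaced by the average of $k$ over the last state
visited before a transition,
\[
\pX=\E_{\nE}[k(Y_{\tau-1})]=\nE G(k^2)=\frac{\pi(k^2)}{\pi k}\le p^+ .
\]

\begin{theorem}\label{th:free}
One always has
\begin{equation}\label{eq:free}
1-\sqrt{\pX T/2}\ \le\ \kappa\ \le\ 1+\sqrt{pT}+\frac{pT}{2}.
\end{equation}
More precisely, $\kappa\le\kappa_*$, where $\kappa_*\ge1$ solves
$\kappa_*-1-\ln\kappa_*=pT/2$.
\end{theorem}

In a metastable situation, the QSD therefore never underestimates
$\E_{\nE}[\tau]$ by much. Appendix~\ref{app:roots} shows that $\kappa_*$ is the
best upper bound depending only on $pT$, and that the left-hand side of
\eqref{eq:free} is optimal as well.

\subsection{A necessary and sufficient condition}

Once $pT$ is small, the only remaining source of bias is a quick return to $\cB$
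after an entrance in $\cA$. To state this, let
$\mathcal R=\sup_{1\le f\le2}\Err(f)$.

\begin{theorem}\label{th:iff}
If $pT\le1$, then
\begin{equation}\label{eq:plateau}
\Big|\,1-\kappa-\P_{\nE}\big(\tau\le\sqrt{T/p}\big)\Big|\le6\sqrt{pT}.
\end{equation}
Along any sequence of chains satisfying Assumption~\ref{ass:A},
\[
\mathcal R\to0\quad\Longleftrightarrow\quad
pT\to0\ \text{ and }\ \P_{\nE}\big(\tau\le\sqrt{T/p}\big)\to0 .
\]
\end{theorem}

By contrast, the sufficient condition $p^+T\to0$ given by \eqref{eq:BGL} is far
from necessary: one can have $\mathcal R\to0$ and $p^+T\to\infty$. The order
$\sqrt{pT}$ in \eqref{eq:plateau} cannot be improved. Both facts are checked in
Appendix~\ref{app:roots}.

\subsection{Uniform relaxation}

When the relaxation time is controlled from every starting point, the square
root improves to a linear term, up to a logarithm. Write $\ln_+=\max(\ln,0)$.

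\begin{theorem}\label{th:unif}
Assume $0<\TQ<\infty$ and set $L=\min\{p^+/p,\ 2/(p\TQ)\}$. Then
\begin{equation}\label{eq:log}
\sup_{x\in\cA}\E_x[\tau]\le\frac1p+\frac{\TQ}{2}\,\big(6+\ln_+L\big),
\end{equation}
and, for every integer $j\ge0$,
\begin{equation}\label{eq:unif}
-2p\TQ-2^{-j}\ \le\ \kappa-\P_{\nE}(\tau>4j\TQ)\ \le\
p\TQ\Big(4j+3+\tfrac12\ln_+L\Big).
\end{equation}
\end{theorem}

For $p\TQ\le1/2$ and $j=\lceil\log_2(1/(p\TQ))\rceil$, this identifies
$1-\kappa$ with a probability of early return, up to
$O\big(p\TQ\ln(1/(p\TQ))\big)$. The logarithm in \eqref{eq:log} is necessary and
its coefficient $\TQ/2$ is optimal, see Appendix~\ref{app:streak}. We have not
optimised the other numerical constants in \eqref{eq:plateau}--\eqref{eq:unif}.

\section{Back to the overdamped Langevin dynamics}\label{sec:rev}

We now show that, under reversibility, $p^+$ can be replaced by the average
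$\pE=\nE k$, with no square root.

\begin{assumption}\label{ass:B}
One of the following holds.
\begin{itemize}
\item[(B1)] The kernel $K$ is reversible with respect to $\pi_0$.
\item[(B2)] The chain is built from \eqref{eq:OL} as in the introduction. Here
$V$ is smooth, $\nabla V$ is Lipschitz and $e^{-\beta V}$ is integrable. The sets
$A$, $B$ and $U$ are nonempty, bounded, open and smooth, with $\bar A\subset U$
and $\bar U\cap\bar B=\varnothing$, and $\Sigma=\partial U$.
\end{itemize}
\end{assumption}

Under (B2), Assumption~\ref{ass:A} holds, the QSD is unique and $\TQ<\infty$
\cite[Propositions~5.2 and~6.1]{BGL}. Although $\KA$ need not be symmetric in
$L^2(\pi)$, it is a product of orthogonal projections for the Dirichlet form of
the diffusion. This is the structure used by Lions \cite{Li} to study the
Schwarz alternating method. Because $\nE$ is the normalised equilibrium measure
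of $A$, it leads to the following representation, which is classical under (B1)
\cite{Ke,AB}.

\begin{proposition}\label{prop:spec}
Under Assumption~\ref{ass:B}, there is a probability measure $\omega$ on $[0,2]$
such that
\[
\P_{\nE}(\tau>n)=\int(1-r)^n\,\omega(dr)\qquad\text{for all }n\ge0 .
\]
Under (B2), $\omega$ is carried by $[0,1]$.
\end{proposition}

\begin{theorem}\label{th:rev}
Under Assumption~\ref{ass:B}, suppose that $0<\TQ<\infty$ and
$\min(p,\pE)\,\TQ<1$. Then $p\le q\le\pE$ and
\begin{equation}\label{eq:rev}
\tfrac12(\pE-p)\le1-\kappa\le(\pE-p)\,\TQ .
\end{equation}
Under (B2), the factor $\frac12$ can be omitted. If $\pE\TQ<1$, then for every
test function,
\begin{equation}\label{eq:revf}
\Err(f)\le\frac{\pE\TQ}{1-\pE\TQ}\left(1+\frac{\osc f}{2|\pi f|}\right).
\end{equation}
\end{theorem}

Thus the QSD overestimates the mean number of steps, and \eqref{eq:rev}
determines by how much up to a factor of order $\TQ$. Taking for $f$ the mean
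duration of a step, \eqref{eq:revf} bounds the bias on $T_{AB}$.
Appendix~\ref{app:roots} shows that the theorem is false without
Assumption~\ref{ass:B}, and that $\TQ$ cannot be replaced by $T$.

\begin{remark}[The kinetic Langevin dynamics]
Assumption~\ref{ass:B} does not cover the kinetic Langevin dynamics.
Sections~\ref{sec:opt} and~\ref{sec:free} apply to its entrance chain, which is
positive Harris recurrent under the hypotheses of \cite{LRR}, as soon as this
chain has a QSD. We do not study the existence of that QSD or the size of $T$.
\end{remark}

\appendix

\section{Sharpness of the bounds}\label{app:sharp}

In all the examples, $\cA$ is finite and $\cB$ is a single point, accessible
from every state, from which the chain jumps into $\cA$ with a prescribed law.
Such a chain is positive Harris recurrent and the prescribed law is $\nE$. It is
therefore enough to specify $\nE$ and the nonzero entries of $\KA$. We write
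$\theta=1-p$ and $D=T/2$.

We use the following device to \emph{add a delay} $\ell>0$ to an entrance law
$\mu$. Put $N=\lceil\ell\rceil$ and add states $d_1,\dots,d_N$ to $\cA$. The
chain moves from $d_i$ to $d_{i-1}$ for $i\geq 2$, and from $d_1$ to a state with
law $\mu$. The new entrance law is $(\ell/N)\delta_{d_N}+(1-\ell/N)\mu$. This
leaves $\nQ$, $p$ and $p^+$ unchanged, and adds to $\mu G$ a mass $\ell$ carried
by the new states. Adding a delay $0$ means doing nothing.

\subsection{Equality in Theorem~\ref{th:main} and Corollary~\ref{cor:main}}
\label{app:equal}

\paragraph{A chain attaining $m_+$.}
Let $n$ be a minimiser in \eqref{eq:mpm}, and put $b=1-p/p^+$ and $y=m_+pb$. The
sequence
\[
\phi(j)=j+1/p^++D-m_+(1-b\theta^j)
\]
is nonnegative and vanishes at $n$, and $\phi(j+1)-\phi(j)=1-y\theta^j$. Hence
$y\theta^n\le1$, and $y\theta^{n-1}\ge1$ if $n\ge1$. Also $m_+p\ge1$, because
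$1-b\theta^n\le p/p^++np$.

On $\{0,\dots,n+1\}$, set
\begin{gather*}
\KA(0,0)=1-p^+,\qquad\KA(j,j-1)=1\quad(1\le j\le n),\\
\KA(n+1,n)=p,\qquad\KA(n+1,n+1)=\theta .
\end{gather*}
Then $k=p^+\one_{\{0\}}$. Consider the probability measure
\[
\nQ(0)=p/p^+,\qquad\nQ(j)=bp\theta^{j-1}\quad(1\le j\le n),\qquad
\nQ(n+1)=b\theta^n .
\]
For $0\le j\le n$ we have $\nQ(j+1)\KA(j+1,j)=bp\theta^j$, from which
$\nQ\KA=\theta\nQ$ follows. For
$\mu=y\theta^n\delta_{n+1}+(1-y\theta^n)\delta_n$, we find
\begin{gather*}
\mu G(0)=1/p^+\le m_+\nQ(0),\qquad
\mu G(j)=1\le y\theta^{j-1}=m_+\nQ(j)\quad(1\le j\le n),\\
\mu G(n+1)=y\theta^n/p=m_+\nQ(n+1).
\end{gather*}
So $\mu G\le m_+\nQ$, and the mass of $\mu G$ is
$1/p^++n+m_+b\theta^n=m_+-D$. Let $\nE$ be obtained from $\mu$ by adding a delay
$D$. Then $m=m_+$, and the positive and negative parts of $\xi$ both have mass
$D$. Thus $\|\xi\|=T$.

\paragraph{A chain attaining $m_-$.}
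Put $a=p^+D$ and suppose first that $a\le1$. Let $w=\min(p/p^+,1-a)$. Set
$\gamma=p$ if $w=p/p^+$, and $\gamma=w(p^+-p)/(1-w)$ otherwise. In both cases
$0\le\gamma\le p$ and $(1-w)\gamma=w(p^+-p)$. On $\{0',0,1\}$, set
\[
\KA(0',0')=\KA(0,0)=1-p^+,\qquad\KA(1,1)=\theta,\qquad\KA(1,0)=\gamma .
\]
Then $\sup k=p^+$, and $\nQ=w\delta_0+(1-w)\delta_1$ satisfies
$\nQ\KA=\theta\nQ$. Take
\[
\nE=a\delta_{0'}+w\delta_0+(1-a-w)\delta_1 .
\]
Either $\gamma=p$ or $\nE(1)=0$, so all the mass that starts in $\{0,1\}$ passes
through $0$. Therefore
\[
\nE G=D\,\delta_{0'}+\frac{1-a}{p^+}\,\delta_0+\frac{1-a-w}{p}\,\delta_1 .
\]
Its mass is $m=\max\{(1-a)/p,1/p^+\}=m_-$, and $mw=(1-a)/p^+$. Hence
$\xi=D(\delta_{0'}-\delta_1)$ and $\|\xi\|=T$.

If $a>1$, take the chain just built for $a=1$, which has $\nE=\delta_{0'}$ and
$\nQ=\delta_1$, and add a delay $D-1/p^+$. Then $m=D=m_-$. The measures $\nE G$
and $\nQ$ are mutually singular, so $\|\xi\|=2m=T$.

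\paragraph{The test functions.}
In either chain, let $F$ be the support of the positive part of $\xi$, or any
nonempty proper subset of $\cA$ if $T=0$. For $s\geq0$, the function
$f=c\pm s\one_F$ has $\osc f=s$ and
$\PhE(f)=m\,\nQ f+\xi f=m\,\nQ f\pm Ds$. The constant $c$ can be chosen to give
$\nQ f$ any value. This proves the converse part of Theorem~\ref{th:main}.

For Corollary~\ref{cor:main}, let $0<a<1$ and use the second chain with
$p=(1-a)q$. Then $m=1/q$ and $\kappa=1-a$. If $f=c+s\one_{\{1\}}$ with $\pi f=1$,
then $\nQ f=\pi f-q\,\xi f=1+qDs$. So $\Err(f)=(a+qDs)/(1-a)$, which is equality
in \eqref{eq:cor}. If $a\ge1$, the second chain has $m=D$ for every $p$, and
$\Err(\one)=|1-1/(pD)|\to\infty$ as $p\to0$.

\begin{remark}[Irreducibility does not help]
For $p<p^+$, the matrices above are triangular for a suitable ordering of the
states, and $\theta$ is a simple and strictly dominant eigenvalue. Multiply
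$\KA$ by $1-\varepsilon$ and add $\varepsilon/(2|\cA|)$ to each entry. The new
matrix is positive, so it has a unique QSD, and this QSD converges to $\nQ$ as
$\varepsilon\to0$. The numbers $p$, $p^+$, $T$ and $\PhE(f)$ converge too. The
bounds are thus approached by chains with positive $\KA$.
\end{remark}

\subsection{On the square roots and on reversibility}\label{app:roots}

\paragraph{The upper bound of Theorem~\ref{th:free}.}
Take the chain attaining $m_+$ with $p^+=1$, and set $\lambda=-\ln\theta\ge p$.
The maximum of $t\mapsto\kappa_*(1-e^{-t})-t$ is
$\kappa_*-1-\ln\kappa_*=pD$. Consequently
\[
\kappa=\min_{N\ge1}\frac{Np+pD}{1-e^{-\lambda N}}
\ge\frac p\lambda\,\inf_{t>0}\frac{t+pD}{1-e^{-t}}\ge\frac p\lambda\,\kappa_* .
\]
So $\kappa\to\kappa_*$ when $p\to0$ with $pT$ fixed. Since
$t-\ln(1+t)\le t^2/2$ for $t\geq0$, we have $\kappa_*\ge1+\sqrt{pT}$. This shows
that the order of \eqref{eq:plateau} is optimal too. In the same chain with
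$T=p^{-1/2}$ and $p\to0$, we have $\kappa\ge1$ and $pT\to0$. Then
\eqref{eq:free} and \eqref{eq:err} give $\mathcal R\to0$, while
$p^+T\to\infty$.

\paragraph{The lower bound of Theorem~\ref{th:free}.}
On $\{1,2\}$, let $\KA=\mathrm{diag}(1-p,1/2)$, $\nQ=\delta_1$ and
$\nE=(1-b)\delta_1+b\delta_2$, with $0<b<1$. Then
\[
T=4b,\qquad\kappa=1-b+2bp,\qquad\pX=\pE=(1-b)p+b/2 .
\]
As $p\to0$, both $1-\kappa$ and $\sqrt{\pX T/2}$ tend to $b$. The full chain is
a birth and death chain on three states, hence reversible, and $\pE T\to2b^2$.
Taking $b$ small shows that $\TQ$ cannot be replaced by any fixed multiple of $T$
in \eqref{eq:rev}.

\paragraph{Theorem~\ref{th:rev} without Assumption~\ref{ass:B}.}
On $\{1,2,3\}$, let $\KA(1,1)=1-p$, $\KA(2,3)=1$, $\nQ=\delta_1$ and
$\nE=\delta_2$. Then $\pE=0$ and $\TQ=4$, but $\kappa=2p$ is arbitrarily small.

\subsection{On the logarithm in Theorem~\ref{th:unif}}\label{app:streak}

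We use a killed version of the winning streak chain \cite{LW}. Fix
$r\in(0,1/2)$. On $\{0,\dots,n\}$, with $n\geq1$, let $\nE=\delta_0$ and
\[
\KA(i,0)=r\quad(i\le n),\qquad\KA(i,i+1)=1-r\quad(i<n),\qquad\KA(n,n)=1-2r .
\]
Then $k=r\one_{\{n\}}$. The equations for the QSD are $\theta\nQ(0)=r$,
$\theta\nQ(i)=(1-r)\nQ(i-1)$ for $0<i<n$, and
$(2r-p)\nQ(n)=(1-r)\nQ(n-1)$. They give
\begin{equation}\label{eq:streak}
p=r\,\nQ(n)\ge r(1-r)^n/2 .
\end{equation}

The Markov kernel $P=\KA+k\otimes\nQ$ leaves $\nQ$ invariant and coincides with
$\KA$ on functions of zero $\nQ$-mean. Hence $Hf=\sum_{j\geq0}(P^jf-\nQ f)$.
Since $P(i,0)\ge r$ for all $i$, Doeblin's bound gives
$\|P^j(i,\cdot)-\nQ\|\le2(1-r)^j$. It follows that $\TQ\le2/r$, that $L=r/p$, and
that $|P^jk(0)-p|\le r(1-r)^j$. Moreover $P^jk(0)=0$ for $j<n$. In particular
$p\le r(1-r)^{n-1}$, so $L\to\infty$ as $n\to\infty$. Using \eqref{eq:streak},
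\[
p\,\E_0[\tau]-1=-Hk(0)=\sum_{j\ge0}\big(p-P^jk(0)\big)\ge np-(1-r)^n
\ge p\,(n-2/r).
\]
Again by \eqref{eq:streak},
$\frac12\TQ\ln L\le\frac1r\big(\ln2+n|\ln(1-r)|\big)$. Therefore
\[
\liminf_{n\to\infty}\frac{\E_0[\tau]-1/p}{\frac12\TQ\ln L}
\ge\frac{r}{|\ln(1-r)|},
\]
and the right-hand side tends to $1$ as $r\to0$.

\section{Proofs}\label{app:proofs}

We keep the notation $\theta=1-p$.

\subsection*{Proof of Lemma~\ref{lem:basic}}

The measure $\xi$ has total mass zero. Subtracting $(\sup g+\inf g)/2$ from $g$
gives the first claim. Since $\KA^ik(x)=\P_x(\tau=i+1)$, we have
\[
\nE G\KA^jk=\sum_{i\ge j}\P_{\nE}(\tau=i+1)=S(j),\qquad
m\,\nQ\KA^jk=mp\,\theta^j=\kappa\theta^j,
\]
which is the second claim. Finally, \eqref{eq:Hill} and $\pi-\nQ=q\xi$ yield
\begin{equation}\label{eq:exact}
\Err(f)=\left|1-\frac{\nQ f}{\kappa\,\pi f}\right|
=\frac1\kappa\left|\kappa-1+\frac{q\,\xi f}{\pi f}\right|,
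\end{equation}
and \eqref{eq:err} follows.\qed

\subsection*{Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:main}}

By \eqref{eq:basic} with $j=0$, $1-mp=\xi k\le p^+T/2$. We also have
$1=\nE Gk\le mp^+$ and $T=\|\nE G-m\nQ\|\le2m$. Hence $m\ge m_-$.

For $n\ge0$ and $0\le s\le1/p^+$, consider
\[
g=\sum_{j<n}\KA^jk+s\KA^nk=\one-\KA^n(\one-sk).
\]
The second expression shows that $0\le g\le1$ and that
$\nQ g=1-(1-sp)\theta^n$. The first shows that
$\nE Gg=\sum_{j<n}S(j)+sS(n)\le n+s$. Since $\xi g\ge-T/2$, we obtain
\begin{equation}\label{eq:master}
m\,\big(1-(1-sp)\theta^n\big)\le n+s+\frac T2 .
\end{equation}
The choice $s=1/p^+$ gives $m\le m_+$. Now \eqref{eq:main} follows from
$\PhE(f)=m\,\nQ f+\xi f$ and \eqref{eq:basic}. Inserting $|1-\kappa|\le p^+T/2$
in \eqref{eq:err} gives \eqref{eq:cor}. The statements on equality and
unboundedness were proved in Appendix~\ref{app:equal}.\qed

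\subsection*{Proof of Theorem~\ref{th:free}}

The positive part $\xi^+$ of $\xi$ has mass $T/2$ and satisfies
$\xi^+\le\nE G$. By the Cauchy--Schwarz inequality,
\[
1-\kappa=\xi k\le\xi^+k\le\sqrt{\tfrac T2\,\nE G(k^2)}=\sqrt{\pX T/2}.
\]

For the upper bound we may assume $\kappa\ge1$. Write $(\ln\kappa)/p=n+s$ with
$n$ an integer and $0\le s<1$. Then $(1-sp)\theta^n\le e^{-p(n+s)}=1/\kappa$.
Multiplying \eqref{eq:master} by $p$ gives $\kappa-1\le\ln\kappa+pT/2$. As
$t\mapsto t-1-\ln t$ increases on $[1,\infty)$, this means $\kappa\le\kappa_*$.
Finally, put $\varepsilon=\sqrt{pT}$ and $t=1+\varepsilon+\varepsilon^2/2$. Then
$t\le e^\varepsilon$, so $t-1-\ln t\ge\varepsilon^2/2$ and $\kappa_*\le t$.\qed

\subsection*{Proof of Theorem~\ref{th:iff}}

For any finite set $N$ of nonnegative integers, the function
$\sum_{j\in N}\KA^jk(x)=\P_x(\tau-1\in N)$ takes values in $[0,1]$. By
\eqref{eq:basic},
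\[
\Big|\sum_{j\in N}\big(S(j)-\kappa\theta^j\big)\Big|\le\frac T2 .
\]
Apply this to $N=\{0,\dots,n\}$ and to $N=\{n,\dots,2n\}$. As $S$ is
nonincreasing,
\[
S(n)\le\kappa+\frac{T}{2(n+1)}\qquad\text{and}\qquad
\kappa\theta^{2n}\le S(n)+\frac{T}{2(n+1)} .
\]
Take $n=\lfloor\sqrt{T/p}\rfloor$ and $\varepsilon=\sqrt{pT}\le1$. Then
$T/(n+1)\le\varepsilon$ and $1-\theta^{2n}\le2np\le2\varepsilon$. Moreover
$\kappa\le5/2$ by \eqref{eq:free}. Hence
$-\varepsilon/2\le\kappa-S(n)\le\varepsilon/2+5\varepsilon$. Since
$S(n)=\P_{\nE}(\tau>\sqrt{T/p})$, this proves \eqref{eq:plateau}.

In view of \eqref{eq:plateau}, it remains to show that $\mathcal R\to0$ if and
only if $\kappa\to1$ and $pT\to0$. Sufficiency follows from \eqref{eq:err},
because $qT=pT/\kappa$. Conversely, suppose that $\mathcal R\to0$. Taking
$f=\one$ gives $\kappa\to1$. Next take $f=\one+\one_F$, where $F$ is a positive
set in a Hahn decomposition of $\xi$. Then $\xi f=T/2$ and $1\le\pi f\le2$, so
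\eqref{eq:exact} gives $qT\to0$. Hence $pT=\kappa qT\to0$.\qed

\subsection*{Proof of Theorem~\ref{th:unif}}

In this proof $D=\TQ/2$, so that $\|Hg\|_\infty\le D\osc g$. Let
$u(x)=\E_x[\tau]$. Since $Hk=\one-pu$,
\begin{equation}\label{eq:ubound}
\|\one-pu\|_\infty\le p^+D .
\end{equation}
In particular $M=\sup u$ is finite. Set $v=M-u$. Then $\inf v=0$ and
$\nQ v=M-1/p$. By \eqref{eq:ubound} and $u\geq0$,
\begin{equation}\label{eq:range}
\sup v-\nQ v=\frac1p-\inf u\le\frac{\min(1,p^+D)}{p}=DL .
\end{equation}
For $s\ge0$, define
\[
c(s)=\nQ(v>s),\qquad J(s)=\nQ[\min(v,s)]=\int_0^sc(t)\,dt,\qquad
I(s)=\nQ[(s-v)_+]=s-J(s).
\]

\paragraph{Step 1: two tail bounds.} We claim that
\begin{equation}\label{eq:tail}
s\,c(s)\le2D\qquad\text{and}\qquad I(s)\,c(s)\le D .
\end{equation}
We may assume $c(s)>0$. Let $C=\{v>s\}$ and $z=H\one_C=G\one_C-c(s)u$. Then
$|z|\le D$ and $\nQ z=0$. By the strong Markov property at the first visit to
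$C$, for every $x\in\cA$,
\[
z(x)+c(s)u(x)=G\one_C(x)\le\sup_{y\in C}G\one_C(y)\le D+c(s)(M-s).
\]
Thus $c(s)(s-v)\le D-z$. Since $D-z\ge0$, we even have $c(s)(s-v)_+\le D-z$.
Taking the supremum over $\cA$ gives the first bound in \eqref{eq:tail}.
Integrating against $\nQ$ gives the second.

\paragraph{Step 2: proof of \eqref{eq:log}.}
From $c(t)\le\min(1,2D/t)$ we get
\[
J(11D)\le2D+2D\ln(11/2)\le\tfrac{11}2D,\qquad\text{hence}\qquad
I(11D)\ge\tfrac{11}2D .
\]
Let $s_*=\sup v$, so that $J(s_*)=M-1/p$, and $I(s_*)\le DL$ by
\eqref{eq:range}. If $s_*\le11D$, then $M-1/p\le\frac{11}2D$ and we are done.
Suppose that $s_*>11D$. The functions $I$ and $J$ are Lipschitz and
nondecreasing, with $J'=c$ and $I'+J'=1$ almost everywhere. The second bound in
\eqref{eq:tail} reads $IJ'\le D(I'+J')$. On $[11D,s_*]$, where $I>D$, this is
$J'\le DI'/(I-D)$. Integrating,
\[
M-\frac1p\le\frac{11}2D+D\ln\frac{I(s_*)-D}{I(11D)-D}\le D\,(6+\ln_+L).
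\]

\paragraph{Step 3: proof of \eqref{eq:unif}.}
Let $n=\lfloor8jD\rfloor$, so that $S(n)=\P_{\nE}(\tau>4j\TQ)$. The Markov
property at time $n$ gives $m\le n+S(n)M$. As $pM\ge1$, we deduce
$\kappa-S(n)\le np+(pM-1)$. The upper bound now follows from \eqref{eq:log}.

For the lower bound, take $s=4D$ in Step 1, so that $c(s)\le1/2$. Let
$C=\{v>4D\}$ and $z=H\one_C$, and extend $z$ by $0$ on $\cB$. Let
$\zeta\le\tau$ be the first time at which the chain is outside $C$. On $C$ we
have $z-\KA z=1-c(s)\ge1/2$. Therefore
$z(Y_{i\wedge\zeta})+(i\wedge\zeta)/2$ is a supermartingale, and $|z|\le D$
yields $\E_x[\zeta]\le4D$ for all $x$. By Markov's inequality,
$\P_x(\zeta>\lfloor8D\rfloor)\le1/2$ for all $x$. Since
$n\ge j\lfloor8D\rfloor$, the Markov property gives
$\P_{\nE}(\zeta>n)\le2^{-j}$, and so
\[
\P_{\nE}(\zeta<\tau)\ge S(n)-2^{-j}.
\]
On $\{\zeta<\tau\}$ we have $u(Y_\zeta)\ge M-4D\ge1/p-4D$. By the strong Markov
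property,
\[
\kappa\ge p\,\E_{\nE}\big[u(Y_\zeta)\one_{\zeta<\tau}\big]
\ge\P_{\nE}(\zeta<\tau)-4pD\ge S(n)-2^{-j}-2p\TQ ,
\]
as required.\qed

\subsection*{Proof of Proposition~\ref{prop:spec}}

\paragraph{Case (B1).}
Reversibility gives $\eta(dx)=k(x)\pi_0^{\cA}(dx)$, so
$\nE(dx)=k(x)\pi(dx)/q$. The operator $\KA$ is a self-adjoint contraction of
$L^2(\pi)$. Let $\varsigma$ be the spectral measure of $\mathrm{Id}-\KA$ at the
vector $\one$. It is carried by $[0,2]$, and
\[
S(n)=\frac1q\big\langle(\mathrm{Id}-\KA)\one,\KA^n\one\big\rangle_\pi
=\int(1-r)^n\,\frac{r\,\varsigma(dr)}{q}.
\]
The measure $\omega(dr)=r\varsigma(dr)/q$ has mass $S(0)=1$.

\paragraph{Case (B2).}
Let $\Omega=\R^d\setminus\bar B$, and write
$\sigma_F=\inf\{t\ge0:X_t\in F\}$. The diffusion killed at $\sigma_{\bar B}$ is
symmetric in $L^2(\Omega,e^{-\beta V}dx)$. Its Dirichlet form is the closure of
\[
\mathscr D(v,w)=\beta^{-1}\int_\Omega\nabla v\cdot\nabla w\;e^{-\beta V}dx,
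\qquad v,w\in C_c^\infty(\Omega).
\]
This form is regular. It is transient because $\sigma_{\bar B}<\infty$ almost
surely from every point. Its extended Dirichlet space $\mathscr F$ is therefore a
Hilbert space for $\mathscr D$. We represent elements of $\mathscr F$ by
quasi-continuous versions and use three known facts.
\begin{enumerate}
\item[(a)] For $F=\bar A$ or $F=\Sigma$ and $w\in\mathscr F$, the function
\[
\Pi_Fw(x)=\E_x\big[w(X_{\sigma_F})\one_{\sigma_F<\sigma_{\bar B}}\big]
\]
is a quasi-continuous version of the $\mathscr D$-orthogonal projection of $w$
onto the orthogonal complement of the functions vanishing quasi-everywhere on $F$
\cite[Section~4.3]{FOT}. (All points of $F$ are regular, so entrance and hitting
times coincide.)
\item[(b)] Let $h\in\mathscr F$ and let $e$ be a positive Radon measure on
$\Omega$ such that $\mathscr D(h,w)=\int w\,de$ for all $w\in C_c^\infty(\Omega)$.
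Then $e$ charges no set of zero capacity, and the identity holds for all
$w\in\mathscr F$ \cite[Section~2.2]{FOT}.
\item[(c)] Let $h(x)=\P_x(\sigma_{\bar A}<\sigma_{\bar B})$. Let $e$ be the
measure on $\partial A$ with density $\beta^{-1}e^{-\beta V}\partial_{\mathsf n}h\geq0$
with respect to surface measure, where the derivative is taken from outside $A$
and $\mathsf n$ points into $A$. Then $\nE=e/e(\partial A)$. This is the formula
of Lu and Nolen \cite[Section~1.2]{LN} for the reactive entrance distribution,
since for a reversible diffusion the backward committor is $h$.
\end{enumerate}

Take $h$ and $e$ as in (c), and choose $\varphi\in C_c^\infty(\Omega)$ equal to
$1$ on $\bar A$. By (a), $h=\Pi_{\bar A}\varphi$ belongs to $\mathscr F$. The
function $h$ equals $1$ on $\bar A$. In $\Omega\setminus\bar A$ it solves
$\operatorname{div}(e^{-\beta V}\nabla h)=0$ and is smooth up to $\partial A$.
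Green's formula gives $\mathscr D(h,w)=\int w\,de$ for
$w\in C_c^\infty(\Omega)$. By (b) this holds on $\mathscr F$, and in particular
$\mathscr D(h,h)=e(\partial A)$. So, by (c),
\begin{equation}\label{eq:energy}
\nE w=\frac{\mathscr D(h,w)}{\mathscr D(h,h)}\qquad\text{for all }w\in\mathscr F .
\end{equation}

By (a), the operator $Q=\Pi_{\bar A}\Pi_\Sigma\Pi_{\bar A}$ is self-adjoint on
$\mathscr F$ and satisfies $0\le Q\le\mathrm{Id}$. A path starting from
$x\in\partial A$ meets $\Sigma$ before $\bar B$. The strong Markov property and
the definition of $Y_1$ then give
\[
Qw(x)=\Pi_\Sigma\Pi_{\bar A}w(x)=\E_x\big[w(Y_1)\one_{Y_1\in\cA}\big]
=\KA(w|_{\cA})(x).
\]
By induction, $Q^nh=\KA^n\one$ on $\cA$. From \eqref{eq:energy},
\[
S(n)=\nE\KA^n\one=\frac{\mathscr D(h,Q^nh)}{\mathscr D(h,h)} .
\]
We conclude by taking for $\omega$ the normalised spectral measure of
$\mathrm{Id}-Q$ at $h$.\qed

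\subsection*{Proof of Theorem~\ref{th:rev}}

By \eqref{eq:ubound}, $x\mapsto\E_x[\tau]$ is bounded. Markov's inequality and
submultiplicativity then show that $\sup_x\P_x(\tau>n)$, which is the operator
norm of $\KA^n$ on test functions, decays geometrically. Applying
Proposition~\ref{prop:spec} with even $n$, we see that $\omega$ is carried by
$\{|1-r|\le\rho\}$ for some $\rho<1$. The power series of $G^j$ in $\KA$ may
therefore be integrated term by term. In particular
\[
m=\int\frac{\omega(dr)}{r},\qquad\pE=1-S(1)=\int r\,\omega(dr).
\]

Let $g=(\theta\,\mathrm{Id}-\KA)^2\one$. Then $\nQ g=0$. The operators $G$ and
$H$ coincide on test functions of zero $\nQ$-mean, and they preserve this space
because $\nQ G=\nQ/p$. Hence, for all $j\ge1$,
\[
\int\frac{(r-p)^2}{r^j}\,\omega(dr)=\nE G^jg=\nE H^jg\le\TQ^{\,j}\,\|g\|_\infty .
\]
Dividing by $\TQ^{\,j}$ and letting $j\to\infty$, we find that $\omega$ gives no
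mass to $\{r<1/\TQ\}\setminus\{p\}$. If $\pE\TQ<1$, then $\omega$ charges
$\{r<1/\TQ\}$, which forces $p\TQ<1$. So our hypothesis always implies
$p<1/\TQ$, and $\omega$ is carried by $\{p\}\cup[1/\TQ,2]$. In particular
$r\ge p$ for $\omega$-almost every $r$. This and Jensen's inequality give
$1/\pE\le m\le1/p$, that is, $p\le q\le\pE$. Next,
\[
1-\kappa=\int\frac{r-p}{r}\,\omega(dr),\qquad
\pE-p=\int(r-p)\,\omega(dr).
\]
For $\omega$-almost every $r\ne p$ we have $1/2\le1/r\le\TQ$, and even
$1\le1/r$ under (B2). This proves \eqref{eq:rev} and its refinement. Finally,
\eqref{eq:revf} follows from \eqref{eq:err}, using $0\le1-\kappa\le\pE\TQ$ and
$qT\le\pE\TQ$.\qed

\begin{thebibliography}{99}

\bibitem{AB} D.~J. Aldous and M.~Brown. Inequalities for rare events in
time-reversible Markov chains~I. In \emph{Stochastic Inequalities}, IMS Lecture
Notes Monogr. Ser. 22, 1992.

\bibitem{AVT} R.~J. Allen, C.~Valeriani and P.~R. ten Wolde. Forward flux
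sampling for rare event simulations. \emph{J. Phys.: Condens. Matter} 21, 2009.

\bibitem{BP} A.~D. Barbour and P.~K. Pollett. Total variation approximation for
quasi-stationary distributions. \emph{J. Appl. Probab.} 47, 2010.

\bibitem{BGL} M.~Baudel, A.~Guyader and T.~Leli\`evre. On the Hill relation and
the mean reaction time for metastable processes. \emph{Stochastic Process.
Appl.} 155, 2023. Statement numbers refer to arXiv:2008.09790.

\bibitem{BG} A.~Bianchi and A.~Gaudilli\`ere. Metastable states,
quasi-stationary distributions and soft measures. \emph{Stochastic Process.
Appl.} 126, 2016.

\bibitem{CG} F.~C\'erou and A.~Guyader. Adaptive multilevel splitting for rare
event analysis. \emph{Stoch. Anal. Appl.} 25, 2007.

\bibitem{Ch} D.~Chandler. Statistical mechanics of isomerization dynamics in
liquids and the transition state approximation. \emph{J. Chem. Phys.} 68, 1978.

\bibitem{FMNSS} R.~Fernandez, F.~Manzo, F.~R. Nardi, E.~Scoppola and J.~Sohier.
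Conditioned, quasi-stationary, restricted measures and escape from metastable
states. \emph{Ann. Appl. Probab.} 26, 2016.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda. \emph{Dirichlet Forms and
Symmetric Markov Processes}, second edition. De Gruyter, 2011.

\bibitem{Ke} J.~Keilson. \emph{Markov Chain Models: Rarity and Exponentiality}.
Springer, 1979.

\bibitem{LRR} T.~Leli\`evre, M.~Ramil and J.~Reygner. Estimation of statistics
of transitions and Hill relation for Langevin dynamics. arXiv:2206.13264.

\bibitem{Li} P.-L. Lions. On the Schwarz alternating method~I. In \emph{First
International Symposium on Domain Decomposition Methods for Partial Differential
Equations}. SIAM, 1988.

\bibitem{LW} L.~Lov\'asz and P.~Winkler. Reversal of Markov chains and the
forget time. \emph{Combin. Probab. Comput.} 7, 1998.

\bibitem{LN} J.~Lu and J.~Nolen. Reactive trajectories and the transition path
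process. \emph{Probab. Theory Related Fields} 161, 2015. arXiv:1303.1744.

\bibitem{MS} F.~Manzo and E.~Scoppola. Exact results on the first hitting via
strong metastability times. arXiv:1807.11574.

\end{thebibliography}

\end{document}
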